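\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sEnd}{\mathcal{E}nd}

\begin{document}

\title{A Short Count of Families of Rational Curves on Moduli Spaces of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mustopa and Teixidor i Bigas that the space of rational curves of degree $k$ on ${\rm SU}_C(r,L)$ has exactly $\gcd(r,\deg L)$ balanced components. These components are unobstructed and generically parametrize lines in spaces of extensions. Their existence follows from one identity for the Euler form, which replaces Lange's conjecture and treats vector bundle and skyscraper quotients together. The original statement uses the word ``unobstructed'' for what we call balanced. We explain why it has to be read in this way.
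\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge 2$, an integer $r\ge 2$ and a line bundle $L$ of degree $d$ on $C$, and put $h=\gcd(r,d)$. The moduli space $M={\rm SU}_C(r,L)$ of semistable bundles of rank $r$ and determinant $L$ has dimension $(r^2-1)(g-1)$. Its Picard group has an ample generator $\Theta$, and $K_M=-2h\Theta$ \cite{DN}. We exclude throughout the case where $g=r=2$ and $d$ is even. There $M\cong\PP^3$ \cite{NR}, so the maps $\PP^1\to M$ of each degree form a single component, although $h=2$. In all other cases the smooth locus of $M$ is the stable locus $M^s$.

Let $\Mor_k(\PP^1,M)$ be the scheme of maps $f$ with $\deg f^*\Theta=k$. A map $f:\PP^1\to M^s$ is induced by a vector bundle $\cE$ on $C\times\PP^1$. It is \emph{unobstructed} if $H^1(f^*T_M)=0$. It is \emph{balanced} if, for general $P\in C$, the degrees of the line bundle summands of $\cE|_{P\times \PP^1}$ differ by at most one. We apply the same words to a component of $\Mor_k(\PP^1,M)$ whose general member has the property.

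Castravet \cite{C1,C2} found all the components for $r=2$ and $d$ odd. In higher rank, Sun \cite{S} and Mok and Sun \cite{MS} described the curves of lowest degree. Mustopa and Teixidor i Bigas \cite{MT} then took up arbitrary rank and degree. We give a new proof of their main result \cite[Theorem 0.1]{MT}, in the following form.

\begin{thm}\label{main}
For every $k\ge1$, the scheme $\Mor_k(\PP^1,M)$ has exactly $h$ balanced components. They are unobstructed, have the expected dimension $\dim M+2hk$, and are indexed by the integer solutions of
\begin{equation}\label{dioph}
r_1d-rd_1=hk,\qquad 1\le r_1\le r .
\end{equation}
The general member of the component with index $(r_1,d_1)$ is a parametrized line in $\PP\Ext^1(E_2,E_1)$, where $E_1$ is a stable bundle of rank $r_1$ and degree $d_1$, and
\begin{itemize}
\item if $r_1<r$, then $E_2$ is a stable bundle of rank $r-r_1$ and degree $d-d_1$;
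\item if $r_1=r$, then $E_2=\cO_D$ for a reduced divisor $D$ of degree $hk/r$.
\end{itemize}
\end{thm}

The wording differs from \cite{MT}, which asserts that there are exactly $h$ \emph{unobstructed} components. That paper identifies unobstructed with balanced in its Lemma 1.4 and uses the word in this sense afterwards, so Theorem \ref{main} is the count made there. However, only the implication from balanced to unobstructed holds. \emph{If unobstructed is taken to mean $H^1(f^*T_M)=0$, the assertion is false}: Castravet's almost nice component is a second unobstructed component when $h=1$ \cite[Theorem 1.3]{C2}. We verify this directly in Section \ref{secadd}. We do not classify the unbalanced components, which are the subject of \cite[Theorems 0.2 and 0.3]{MT}.

The proof has two halves. For existence one needs a line of extensions all of which are stable, so the nonstable extensions should have codimension at least two. In \cite{MT} this step rests on the Segre stratification and on Lange's conjecture, proved by Russo and Teixidor i Bigas \cite{RT}, with a separate argument for skyscraper sheaves. Here it is a single count, Proposition \ref{codim}, which also reproves Lange's conjecture outside the excluded case. Counting the extensions to which a subsheaf lifts is an old idea. It is used in rank two in \cite{LN} and \cite[Lemma 2.1]{C1}, and for $r_1d-rd_1\le r$ in \cite[Proposition 1.11]{RT}. Similar uses of the Euler form are familiar from quiver representations \cite{Sc}. Goller and Lin \cite{GL} recently gave a short proof of Lange's conjecture in the range $\chi(E_1,E_2)\ge0$. To our knowledge, the new point here is that the identity \eqref{key} settles all ranks and degrees at once, with codimension two.

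The other half says that a general balanced map is such a line. For this we adapt Walter's argument for prioritary sheaves on ruled surfaces \cite{W}, which goes back to Ellingsrud and Str\o mme. We give the argument in full and do not quote his theorem. It replaces the relative Harder--Narasimhan filtrations and elementary transformations of \cite{MT}, as well as the computation there of the dimension of each family.

Section \ref{secprel} sets up the dictionary between maps and bundles. Section \ref{secunob} proves Theorem \ref{main}, and Section \ref{secadd} contains the example.

\section{Preliminaries}\label{secprel}

For coherent sheaves $A,B$ on $C$, put $\langle A,B\rangle=\rk A\deg B-\rk B\deg A$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(A,B):=\dim\Hom(A,B)-\dim\Ext^1(A,B)=\langle A,B\rangle-(g-1)\rk A\rk B .
\end{equation}
Since $\Ext^2$ vanishes on $C$, the map $\Ext^1(A,B)\to\Ext^1(A',B')$ is surjective whenever $A'$ is a subsheaf of $A$ and $B'$ is a quotient of $B$.

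Let $S=C\times\PP^1$, with projections $p_1,p_2$. For a sheaf $\cE$ on $S$ we write $\cE(n)=\cE\otimes p_2^*\cO(n)$, $\cE_t=\cE|_{C\times t}$ and $\cE^P=\cE|_{P\times\PP^1}$.

We recall the standard dictionary. The stack of stable bundles with determinant isomorphic to $L$ is a $\mathbb G_m$-gerbe over $M^s$. As ${\rm Br}(\PP^1)=0$, every $f:\PP^1\to M^s$ is induced by a bundle $\cE$ on $S$, unique up to the twists $\cE(n)$; compare \cite[Lemma 2.1]{S}. As $\cO_{\PP^1}$ has no higher cohomology, $\cE$ extends uniquely along infinitesimal deformations of $f$. Hence the bundles $\cE$ form a family \'etale locally on $\Mor_k(\PP^1,M^s)$. Writing $\sEnd_0$ for traceless endomorphisms, we have $p_{2*}\sEnd_0\cE=0$ and $R^1p_{2*}\sEnd_0\cE=f^*T_M$. Therefore
\begin{equation}\label{leray}
H^i(\PP^1,f^*T_M)\cong H^{i+1}(S,\sEnd_0\cE),
\end{equation}
and for $i=0$ this isomorphism is the Kodaira--Spencer map of the family.

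We normalize $\cE$ so that $r_1:=\deg\cE^P$ lies in $[1,r]$, and we call $r_1$ the \emph{type} of $f$. The type is locally constant on $\Mor_k(\PP^1,M^s)$. The map $f$ is balanced if and only if $\cE^P\cong\cO(1)^{r_1}\oplus\cO^{r-r_1}$ for general $P$. Equivalently, $H^1(\sEnd\cE^P)=0$ for some $P$, which is an open condition.

\begin{lem}[cf.\ \cite{C1,W}]\label{smooth}
A balanced map is unobstructed, and for every $P\in C$ the restriction map $H^1(S,\sEnd_0\cE)\to H^1(\PP^1,\sEnd_0\cE^P)=H^1(\PP^1,\sEnd\cE^P)$ is surjective.
\end{lem}

\begin{proof}
The sheaf $R^1p_{1*}\sEnd_0\cE$ is torsion. So for every line bundle $N$ on $C$,
\[
H^2(S,\sEnd_0\cE\otimes p_1^*N)=H^1(C,R^1p_{1*}\sEnd_0\cE\otimes N)=0 .
\]
Take $N=\cO_C$ for the first claim and $N=\cO_C(-P)$ for the second.
\end{proof}

Thus the balanced maps form a smooth open subscheme $B_k\subset\Mor_k(\PP^1,M)$ of pure dimension $\chi(f^*T_M)=\dim M+2hk$. Our task is to count its components.

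Let $E_1$ be a vector bundle of rank $r_1\ge1$ and degree $d_1$. Let $E_2$ be a vector bundle of rank $r-r_1$ if $r_1<r$, and the structure sheaf of an effective divisor if $r_1=r$. Assume that $\det E_1\otimes\det E_2\cong L$. By the K\"unneth formula, extensions
\begin{equation}\label{ext}
0\to E_1\boxtimes\cO(1)\to\cE\to E_2\boxtimes\cO\to0
\end{equation}
on $S$ correspond to pairs $e_0,e_1\in\Ext^1(E_2,E_1)$. For $t=[t_0:t_1]$, the sheaf $\cE_t$ is the middle term of $t_0e_0+t_1e_1$. If every $\cE_t$ is a stable vector bundle, then $\cE$, being flat over $\PP^1$, is locally free and defines a map $f:\PP^1\to M^s$. We call such a map an \emph{extension line} with invariants $(r_1,d_1)$.

\begin{lem}\label{lines}
An extension line is balanced of type $r_1$, and its degree $k$ satisfies $hk=\langle E_1,E_2\rangle=r_1d-rd_1$. Moreover $\Hom(E_2,E_1)=0$.
\end{lem}

\begin{proof}
For general $P$, \eqref{ext} restricts to a split extension of $\cO^{r-r_1}$ by $\cO(1)^{r_1}$. For the degree, \eqref{ext} and the K\"unneth formula give
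\[
\chi(S,\sEnd\cE)=\chi(E_1,E_1)+\chi(E_2,E_2)+2\chi(E_2,E_1)=-r^2(g-1)-2\langle E_1,E_2\rangle .
\]
By \eqref{leray}, the same number equals $\chi(\cO_S)-\chi(f^*T_M)=-r^2(g-1)-2hk$. Finally, a nonzero map $E_2\to E_1$ would give a nonzero nilpotent endomorphism of the stable bundle $\cE_t$.
\end{proof}

\section{Balanced components}\label{secunob}

\begin{defn}
A coherent sheaf $E$ on $C$ is \emph{good} if $\Ext^1(F,E/F)=0$ for every subsheaf $F\subset E$.
\end{defn}

If $E$ is good, the tangent space to its Quot scheme at $F$ has dimension $\chi(F,E/F)$. In particular this number is nonnegative, so a good vector bundle is stable by \eqref{RR}. If $D$ is reduced then $\cO_D$ is good, because $F$ and $\cO_D/F$ have disjoint supports. The next lemma is well known; for instance, Laumon's very stable bundles \cite{La} are good.

\begin{lem}\label{good}
Good vector bundles exist in every positive rank and every degree.
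\end{lem}

\begin{proof}
Take a family of bundles of this rank and degree over a smooth variety $T$, with everywhere surjective Kodaira--Spencer map. The relative Quot scheme is a countable union of smooth locally closed subvarieties. By generic smoothness, a very general point of $T$ is a regular value of the projection from each of them. If $E$ is the bundle at such a point, then every $F\subset E$ extends along every first order deformation of $E$. So the obstruction map $\Ext^1(E,E)\to\Ext^1(F,E/F)$ is zero. It is also surjective.
\end{proof}

\begin{prop}\label{codim}
Let $E_1,E_2$ be as in Section \ref{secprel}. Suppose that both are good and that $\langle E_1,E_2\rangle>0$. Then the classes in $\Ext^1(E_2,E_1)$ whose middle term is not a stable vector bundle form a closed cone of codimension at least two.
\end{prop}

\begin{proof}
The cone is closed because stability is an open condition. Let $e$ belong to it, and let $E$ be its middle term. There is an exact sequence $0\to F\to E\to G\to0$ with
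\[
F\ne0,\qquad \rk G>0,\qquad \langle F,G\rangle\le0 .
\]
Indeed, take for $F$ the torsion of $E$ if there is any, and otherwise a subbundle violating stability. Let $F_1=F\cap E_1$, let $F_2$ be the image of $F$ in $E_2$, and put $G_i=E_i/F_i$.

The subsheaf $F/F_1$ of $E/F_1$ maps isomorphically onto $F_2$. Hence $e$ lies in the kernel of the surjection
\[
\Ext^1(E_2,E_1)\to\Ext^1(F_2,G_1).
\]
This kernel has codimension at least $-\chi(F_2,G_1)$. The subsheaves $F_i\subset E_i$ of given rank and degree depend on at most $\chi(F_i,G_i)$ parameters, as $E_i$ is good. So for given ranks and degrees, the kernels sweep out a constructible set of codimension at least
\[
c=-\chi(F_2,G_1)-\chi(F_1,G_1)-\chi(F_2,G_2).
\]
Countably many such sets cover the cone, so it suffices to show that $c\ge2$. By bilinearity of $\chi$ and \eqref{RR},
\begin{equation}\label{key}
\begin{split}
c&=\chi(F_1,G_2)-\chi(F,G)\\
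&=\langle F_1,G_2\rangle-\langle F,G\rangle+(g-1)(\rk F\rk G-\rk F_1\rk G_2).
\end{split}
\end{equation}

Suppose first that $\rk F_1\rk G_2>0$. Then $E_1$ and $E_2$ are stable bundles, and their slopes satisfy $\mu(F_1)\le\mu(E_1)<\mu(E_2)\le\mu(G_2)$. Thus $\langle F_1,G_2\rangle\ge1$. Also $F\not\subset E_1$, because $\mu(F)\ge\mu(E)>\mu(E_1)$. Hence $\rk F>\rk F_1$, while $\rk G\ge\rk G_2$. So the last term of \eqref{key} is positive too, and $c\ge2$.

Otherwise $F_1=0$ or $G_2$ is torsion. Then $\langle F_1,G_2\rangle\ge0$, and
\[
c\ge-\langle F,G\rangle+(g-1)\rk F\rk G .
\]
If $F$ is torsion, the right side is $r\deg F\ge2$. If not, it is at least $(g-1)(r-1)$, which suffices unless $g=r=2$. In that case $d$ is odd, so $\langle F,G\rangle=d-2\deg F\le-1$, and again $c\ge2$.
\end{proof}

We turn to the converse, following \cite{W}.

\begin{prop}\label{dense}
The extension lines are dense in $B_k$.
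\end{prop}

\begin{proof}
Let $T\to B_k$ be an \'etale chart carrying a family of normalized bundles $\cE$, all of type $r_1$. For each $P\in C$, the Kodaira--Spencer map of the family of bundles $\cE^P$ on $\PP^1$ is everywhere surjective, by \eqref{leray} and Lemma \ref{smooth}. It vanishes along any smooth subvariety of $T$ on which the splitting type is constant. So the locus where $\cE^P$ is isomorphic to a given bundle $V$ has codimension at least $h^1(\sEnd V)$. The closed subset of $C\times T$ where $h^1(\sEnd\cE^P)\ge2$ therefore has codimension at least two, and it does not dominate $T$. Thus a general member of the family satisfies
\[
h^1(\sEnd\cE^P)\le1\qquad\text{for all }P\in C .
\]
For $V=\bigoplus\cO(a_i)$ we have $h^1(\sEnd V)=\sum_{i,j}\max(0,a_i-a_j-1)$. If this equals $1$, then $V$ is a twist of $\cO(1)\oplus\cO^{r-2}\oplus\cO(-1)$. So at every $P$, either
\begin{equation}\label{types}
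\cE^P\cong\cO(1)^{r_1}\oplus\cO^{r-r_1},\quad\text{or}\quad r_1=r\ \text{ and }\ \cE^P\cong\cO(2)\oplus\cO(1)^{r-2}\oplus\cO ,
\end{equation}
and the first alternative holds for general $P$.

Put $E_1=p_{1*}\cE(-1)$ and $E_2=R^1p_{1*}\cE(-2)$. Then $E_1$ is a vector bundle of rank $r_1$, and the fiber of $E_2$ at $P$ is $H^1(\cE^P(-2))$. By \eqref{types}, if $r_1<r$ then $E_2$ is a vector bundle of rank $r-r_1$. If $r_1=r$ then $E_2$ is torsion with fibers of dimension at most one, so it is of the form $\cO_D$.

On $C\times\PP^1\times\PP^1$, tensor the resolution $0\to\cO(-1,-1)\to\cO\to\cO_\Delta\to0$ of the diagonal with the pullback of $\cE(-1)$ from one copy of $S$, and push forward to the other copy. This gives the exact sequence
\[
p_{1*}\cE(-2)\boxtimes\cO(-1)\to E_1\boxtimes\cO\to\cE(-1)\to E_2\boxtimes\cO(-1)\to R^1p_{1*}\cE(-1)\boxtimes\cO .
\]
The first term vanishes because it is torsion free of rank zero, and the last vanishes by \eqref{types}. Twisting by $\cO(1)$ gives \eqref{ext}.
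\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing \eqref{dioph} by $h$ shows that it determines $r_1$ modulo $r/h$, so it has exactly $h$ solutions. By Lemma \ref{lines}, the invariants of an extension line of degree $k$ are one of these solutions. Different solutions give different types, and hence lie in different connected components of $B_k$. By Proposition \ref{dense}, it remains to show that the extension lines with given invariants $(r_1,d_1)$ form a nonempty irreducible set.

\emph{Irreducibility.} The sheaf $E_2$ varies in an irreducible space, namely the stack of bundles of rank $r-r_1$ and degree $d-d_1$, or $\Sym^{d-d_1}C$. The determinant map from the stack of bundles of rank $r_1$ and degree $d_1$ to $\Pic^{d_1}C$ is smooth with irreducible fibers. So the pairs $(E_1,E_2)$ with $\det E_1\otimes\det E_2\cong L$ form an irreducible stack. By Lemma \ref{lines} we need only the open substack where $\Hom(E_2,E_1)=0$. There the spaces $\Ext^1(E_2,E_1)$ have constant dimension and form a vector bundle $W$. The extension lines are the image of the open substack $X\subset W\oplus W$ where all $\cE_t$ are stable bundles, and $X$ is irreducible if it is nonempty.

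\emph{Nonemptiness.} Choose $E_1$ and $E_2$ good, using Lemma \ref{good} or a reduced divisor. After twisting $E_1$ by a line bundle of degree zero, we have $\det E_1\otimes\det E_2\cong L$. Since $\langle E_1,E_2\rangle=hk>0$, Proposition \ref{codim} applies. A general two-dimensional subspace of $\Ext^1(E_2,E_1)$ therefore meets the nonstable cone only at $0$, and a basis of it is a point of $X$.

At this point of $X$ the bundle $E_1$ is stable, and $E_2$ is stable or $D$ is reduced. These conditions are open, so they hold at a general point of $X$. The statements on obstructions and dimension follow from Lemma \ref{smooth}.
\end{proof}

\section{An additional unobstructed component}\label{secadd}

By the proof of Lemma \ref{smooth}, the obstruction space of any $f:\PP^1\to M^s$ is
\[
H^1(C,R^1p_{1*}\sEnd_0\cE).
\]
The proof of \cite[Lemma 1.4]{MT} replaces it by the general fiber of $R^1p_{1*}\sEnd_0\cE$. But a sheaf of positive rank on $C$ can have vanishing $H^1$, and this occurs in the following example.

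\begin{prop}[Castravet \cite{C1,C2}]
Let $r=2$ and $d=1$, let $g$ be even, and let $k=a(g-1)$ with $a\ge2$. Then $\Mor_k(\PP^1,M)$ has an unobstructed component that is not balanced.
\end{prop}

\begin{proof}
Let $E_1$ be a general line bundle of degree $1-g/2$ and put $E_2=L\otimes E_1^{-1}$. Then $N=E_1^{-1}\otimes E_2$ is general of degree $g-1$, so $H^0(N)=H^1(N)=0$. Line bundles are good, so Proposition \ref{codim} gives an extension line of degree $g-1$. Composing it with a cover $\PP^1\to\PP^1$ of degree $a$ gives a map $f$ of degree $k$, induced by an extension
\[
0\to E_1\boxtimes\cO(a)\to\cE\to E_2\boxtimes\cO\to0 .
\]
The bundle $\sEnd_0\cE$ has a filtration with quotients $N^{-1}\boxtimes\cO(a)$, $\cO_S$ and $N\boxtimes\cO(-a)$. Each of them has $H^2=0$, so $f$ is unobstructed by \eqref{leray}.

The obstruction to deforming the subbundle $E_1\boxtimes\cO(a)$ along with $\cE$ lies in $H^1(S,N\boxtimes\cO(-a))=0$. So every map near $f$ also has splitting type $\cO(a)\oplus\cO$ on $P\times\PP^1$, up to twist, and is not balanced.
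\end{proof}

Together with Theorem \ref{main}, this gives two unobstructed components although $h=1$. The second one belongs to the families that \cite[Theorem 0.2]{MT} lists separately and calls obstructed. This confirms that the $h$ components counted in \cite[Theorem 0.1]{MT} are those of Theorem \ref{main}.

\end{document}
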